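\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{queintro}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\bar\partial}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Pluripotential minimal models without simple connectedness}
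\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the forms on a compact complex manifold have a real, bigraded minimal model, unique up to isomorphism, if the manifold has no closed holomorphic $1$-forms or if it satisfies the $\del\delbar$-Lemma. This covers all manifolds with $b_1\leq 1$ and all K\"ahler manifolds, whatever their fundamental group. For $b_1=2$ a minimal model need not exist. We also give necessary and sufficient conditions for the existence of connected models and of models of finite type, as asked for by Stelzig.
\end{abstract}
\maketitle

\section*{Introduction}

This article is about the following

\begin{queintro}
Which compact complex manifolds have a minimal model that remembers the complex structure?
\end{queintro}

We use the framework of \cite{Ste25}. The forms $A_X$ on a complex manifold are a commutative bigraded bidifferential algebra (cbba) with a real structure. A map is a weak equivalence if it induces isomorphisms in Bott-Chern and Aeppli cohomology. A \emph{model} is a real weak equivalence $M\to A_X$ from a nilpotent cbba, i.e.\ from a free algebra on well-ordered generators, each of whose differentials involves only earlier ones. The model is \emph{minimal} if $\del\delbar$ has no linear part. It is \emph{connected} if all generators have positive degree, and of \emph{finite type} if there are finitely many generators in each degree.

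Stelzig \cite[Thm.~B]{Ste25} proved that a connected compact $X$ with $H^1_A(X)=0$ has a connected minimal model of finite type, unique up to isomorphism. His hypothesis excludes every manifold with $b_1>0$, and also simply connected ones such as the Calabi--Eckmann manifolds. Our main result applies to many of these. Throughout, $X$ is a connected compact complex manifold with a base point.

\begin{thmintro}\label{A}
Assume that
\begin{enumerate}
\item $H^1_{BC}(X)=0$, i.e.\ $X$ has no nonzero closed holomorphic $1$-form, or
\item $X$ satisfies the $\del\delbar$-Lemma.
\end{enumerate}
Then $A_X$ has a real minimal model, unique up to isomorphism. In the first case it is connected. In the second it is generated in non-negative degrees.
\end{thmintro}

The space $H^1_{BC}(X)$ has even dimension and injects into $H^1_{dR}(X)$. So the first case contains all manifolds with $b_1\leq 1$, in particular all simply connected ones. The second contains all compact K\"ahler manifolds. One would like to drop the hypotheses altogether, but the statement fails at the very next Betti number:

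\begin{thmintro}\label{B}
There is a compact complex manifold with $b_1=2$ which has a connected model but no minimal model.
\end{thmintro}

It remains to locate the other two conclusions of Stelzig's theorem. In \cite[\S3.4]{Ste25} he asks when connected models exist, and when models of finite type do. The first property is decided in degree one. Call a real Sullivan $1$-minimal model $\rho:\Lambda\fm\to A_X$ \emph{adapted} if it satisfies the following two conditions.
\begin{itemize}
\item It is built by successively adjoining either a real generator, or a pair of conjugate generators $e,\bar e$ with $\rho(e)\in A_X^{1,0}$.
\item Let $\fp$ be the span of the generators $e$ and $F^p$ the $p$-th power of the ideal $(\fp)$. Then $d\fp\subseteq F^1$, and for $p=0,1,2$ the map $H^j(F^p\Lambda\fm)\to H^j(F^pA_X)$ is bijective for $j=1$ and injective for $j=2$.
\end{itemize}
Here $F^pA_X$ is the Hodge filtration.

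\begin{thmintro}\label{C}
$X$ has a connected model if and only if it has an adapted $1$-minimal model. If $X$ satisfies the $\del\delbar$-Lemma, this happens if and only if $\Lambda^2H^1_{dR}(X)\to H^2_{dR}(X)$ is injective.
\end{thmintro}

For finiteness, write $\pi^k_A(X)$ for the Aeppli cohomotopy groups of \cite{Ste25} and $H^1_\delbar=H^{1,0}_\delbar\oplus H^{0,1}_\delbar$.

\begin{thmintro}\label{D}\leavevmode
\begin{enumerate}
\item $X$ has a model of finite type if and only if all $\pi_A^k(X)$ are finite dimensional.
\item If $H^1_\delbar(X)=0$, then $X$ has a model of finite type. The converse holds if the Euler characteristic $\chi(X)$ is nonzero.
\item If $X$ satisfies the $\del\delbar$-Lemma, it has a model of finite type if and only if $H_{dR}(X)$ is a free module over $\Lambda H^1_{dR}(X)$.
\end{enumerate}
\end{thmintro}

A minimal model is connected, resp.\ of finite type, as soon as some model is. Hence the full conclusion of Stelzig's theorem holds for $\chi(X)\neq0$ exactly when $H^1_\delbar(X)=0$. For $\del\delbar$-manifolds it holds exactly when the cohomology is free over $\Lambda H^1_{dR}$.

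The idea behind Theorem~\ref{A} is to make minimality automatic. We build $M$ as a union of sub-cbba's, where the $k$-th one adds generators only in degrees $k-1$ and $k$. Then $\del\delbar$ of a generator has too high a degree to contain a linear term. The work lies in showing that products with generators of low degree never send the construction back to an earlier stage. In the first case this follows from a connectivity estimate for tensor products, in the second from a weight argument. The same structure gives uniqueness, even with generators of degree zero.

\textbf{Related works.}
Hu \cite{Hu25} simplified Stelzig's construction by means of an obstruction theory and built relative minimal models. He works in the first quadrant, allows extensions with twisted coefficients, and points to degree one as the difficult case. Our attaching step in \S\ref{sec:attach} is his `tautological extension'. Sopena-Gilboy \cite{Sop26} transfers the product to a homotopy commutative structure on a minimal bicomplex. This needs no connectivity assumption, but is a different kind of object from a nilpotent model. Dolbeault and filtered models go back to \cite{NT78}, \cite{HT90}, and our induction on weights is inspired by \cite{Mor78}, \cite{HS79}. The top degree argument for Theorem~\ref{D}(3) is similar in spirit to Hasegawa's proof that formal nilmanifolds are tori \cite{Has89}.

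\textbf{What is not done here:} Theorem~\ref{A} gives sufficient conditions. We do not characterize all manifolds with a minimal model. Also, the general criterion in Theorem~\ref{D}(1) is in terms of cohomotopy, not cohomology.

\textbf{Notations and conventions:} We work over $\C$ with $\Z^2$-gradings, and `degree' means total degree. All cbba's and their maps are real and augmented, and $A^+$ is the augmentation ideal. An element is \emph{bi-closed} if it is killed by $\del$ and $\delbar$. We put $F^pB=\bigoplus_{r\geq p}B^{r,\ast}$ and $\bar F^qB=\bigoplus_{s\geq q}B^{\ast,s}$.

\section{Filtrations and tensor products}

\subsection{Recollections}
Write $\bullet_{p,q}$ for the one-dimensional bicomplex (a dot) in bidegree $(p,q)$, and $[B,B']$ for morphisms in the homotopy category of bicomplexes. We use the following from \cite[\S\S1.1--1.4]{Ste25}.

(B1) The homotopy category is triangulated, with shift $L$ given by tensoring with a zigzag of length three. Short exact sequences give triangles and tensor products preserve weak equivalences. One has $\Ext^1(B,B')=[L^{-1}B,B']$ and $H_{BC}^{p,q}(B)=[\bullet_{p,q},B]$. The cone of $B\to B'$ is $(B'\oplus JB)/B$, where $B\subseteq JB$ is a functorial embedding into a contractible bicomplex. Cones are compatible with real structures and filtered colimits. A map is a weak equivalence if and only if $H_{BC}$ of its cone vanishes.

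(B2) A bicomplex is minimal if $\del\delbar=0$. Every bicomplex is the sum of a minimal and a contractible one, and by averaging this may be done compatibly with a real structure. A weak equivalence of minimal bicomplexes is an isomorphism. A finite dimensional minimal bicomplex is a sum of zigzags, in an essentially unique way.

(B3) For $p+q=w$, the object $L^j\bullet_{p,q}$ is represented by a zigzag of length $2|j|+1$. For $j\geq0$ it has $j+1$ bi-closed basis elements in degree $w-j$ and $j$ others in degree $w-j-1$. For $j<0$ its bi-closed elements lie in degree $w-j+1$.

Let $B$ be minimal, $K^k\subseteq B^k$ the space of bi-closed elements and $S^k$ a bigraded complement, real if $B$ is. Then $B$ is the direct sum of the sub-bicomplexes
\[
B_k:=S^{k-1}\oplus K^k,
\]
which we call its \emph{layers}. We have $H^k_{BC}(B)=K^k$, and $(\del,\delbar)$ embeds $S^{k-1}$ into $K^k\oplus K^k$.

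\subsection{The Rees complex}
Let $R=\C[t]$. For a bicomplex $B$, let $B[t]$ be the complex $B\otimes R$ with differential $\delbar+t\del$, and set
\[
h^k(B):=H^k(B[t])=\bigoplus_p H^k(F^pB,d).
\]
This is a graded $R$-module, on which $t$ acts through $F^{p+1}\subseteq F^p$. The functor $h$ vanishes on contractible bicomplexes, commutes with filtered colimits and has long exact sequences. In particular $h^k(LB)=h^{k+1}(B)$.

\begin{lem}\label{lem:MV}
Let $B$ be a real bicomplex.
\begin{enumerate}
\item If $h^{k-1}(B)=h^k(B)=0$, then $H^k_{BC}(B)=0$. Hence a real map is a weak equivalence if it induces an isomorphism on $h$.
\item If $h^{k-1}(B)$ and $h^k(B)$ are finitely generated, then $\dim H^k_{BC}(B)<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
For $p+q=k$ we use the familiar exact sequence (cf.\ \cite{Sch07})
\[
H^{k-1}_{dR}(B)/(F^p+\bar F^q)\longrightarrow H_{BC}^{p,q}(B)\longrightarrow H^k(F^pB)\oplus H^k(\bar F^qB).
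\]
To define the first map, write a closed $c$ of degree $k-1$ uniquely as $a+b$ with $a\in F^p$, $b\in\bar F^q$, and send it to $da=-db\in B^{p,q}$. If $c=de$, then $da=\delbar\del e^{p-1,q-1}$, so the map is well defined. If $z=da=-db$ with $a\in F^p$, $b\in\bar F^q$, then $z$ is the image of $a+b$. This is exactness.

Since $H_{dR}$ is the colimit of the $H(F^p)$ and conjugation exchanges $F$ and $\bar F$, we get (1). In (2) the outer terms are finite dimensional. For $p\gg0$ we have $H^k(F^p)=0$, and $H^j(\bar F^q)\cong H^j_{dR}$ for $j=k-1,k$. Then the left term vanishes. So does the second map, as its two components agree in $H^k_{dR}$. Thus $H_{BC}^{p,q}=0$ for $p\gg0$, and by symmetry for $q\gg0$.
\end{proof}

\begin{lem}[Truncation]\label{lem:trunc}
Let $C$ be real with $h^{<k}(C)=0$. There is a real minimal sub-bicomplex $W\subseteq C$ in degrees $k-1,k,k+1$ such that $h^k(W)\cong h^k(C)$ and $h^j(W)=0$ for $j\neq k$.
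\end{lem}
\begin{proof}
We may take $C$ minimal. Then $h^k(C)=h^k(C_k)\oplus h^k(C_{k+1})$, and $h(C_k)$ is concentrated in degree $k$. Let $B\subseteq C_{k+1}$ be the sub-bicomplex generated by the components $s_r\in S^{r,k-r}$ of all $d$-closed elements $s\in S^k$. Clearly $h^k(B)=h^k(C_{k+1})$. The space $B^{k+1}$ is spanned by the elements
\[
\delbar s_r=-\del s_{r-1}=d(s_r+s_{r+1}+\cdots),
\]
and each of these is exact in $F^rB$. So $h^{k+1}(B)=0$, and we put $W=C_k\oplus B$.
\end{proof}

Call $B$ \emph{$a$-flat} if $h^{<a}(B)=0$ and $H_\delbar^{<a}(B)=0$. As $B[t]/t=(B,\delbar)$, this means that $h^{<a}(B)=0$ and $h^a(B)$ is torsion-free. The condition passes to summands, extensions and filtered colimits. It follows from $h^{\leq a}(B)=0$. Note that $A_X^+$ is $1$-flat, because holomorphic functions on $X$ are constant.

\begin{lem}\label{lem:flat}
If $P$ is $a$-flat and $h^{<k}(W)=0$, then $h^{<a+k}(P\otimes W)=0$. If $W$ is $k$-flat, then $P\otimes W$ is $(a+k)$-flat.
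\end{lem}
\begin{proof}
Apply the K\"unneth theorem over the principal ideal domain $R$ to $P[t]\otimes_RW[t]$. The only possible contribution below degree $a+k$ is $\Tor_1^R(h^aP,h^kW)=0$. For the second claim use also the K\"unneth theorem for $H_\delbar$.
\end{proof}

\subsection{Bott-Chern connectivity of products}
The next lemma is where the absence of closed holomorphic $1$-forms will be used.

\begin{lem}\label{lem:BC}
If $H^{\leq1}_{BC}(P)=0$ and $H_{BC}^{<k}(W)=0$, then
\[
H_{BC}^{\leq k}(P\otimes W)=0\qquad\text{and}\qquad H_{BC}^{<k}(L(P\otimes W))=0.
\]
\end{lem}
\begin{proof}
We may take $P$ and $W$ minimal. Then $P$ starts in degree $1$, $W$ starts in degree $k-1$, and neither has nonzero bi-closed elements in that degree. So $P\otimes W$ starts in degree $k$ with $P^1\otimes W^{k-1}$.

We have $H^{p,q}_{BC}(L(P\otimes W))=[L^{-1}\bullet_{p,q},P\otimes W]$. The zigzag $L^{-1}\bullet_{p,q}$ is generated by the two components of a $d$-closed element, in bidegrees $(p+1,q)$ and $(p,q+1)$. Both claims therefore follow if a $d$-closed $c\in P^1\otimes W^{k-1}$ supported in two adjacent bidegrees is zero.

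Write $c=\sum c_{r,s}$ with $c_{r,s}\in P^{r,1-r}\otimes W^{s,k-1-s}$ and let $\Sigma=\{(r,s)\mid c_{r,s}\neq0\}$. By assumption $r+s\in\{m,m+1\}$ on $\Sigma$, for some $m$. For degree reasons $(d\otimes1)c=0=(1\otimes d)c$. If $(r,s)$ were the only point of $\Sigma$ in its row, $c_{r,s}$ would be killed by $\del\otimes1$ and $\delbar\otimes1$, which is impossible. The same holds for columns. So if $\Sigma\neq\emptyset$, it has a point $(r,s)$ with $r+s=m$, and we choose $r$ maximal. Then $(r+1,s)\in\Sigma$, hence $(r+1,s-1)\in\Sigma$, a contradiction.
\end{proof}

\subsection{Zigzags of a given weight}
We write $Z(w,k)$ for any of the zigzags representing $L^{w-k}\bullet_{p,q}$ with $p+q=w$, and call $w$ its \emph{weight}. By (B1),
\[
Z(w,k)\otimes Z(w',k')\simeq Z(w+w',k+k'),\qquad LZ(w,k)\simeq Z(w,k-1).
\]
For $k\leq w$, the zigzag $Z(w,k)$ lives in degrees $k-1,k$, and its de Rham cohomology is $\C$ in degree $k$. It is a dot exactly if $k=w$.

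\begin{lem}\label{lem:weights}\leavevmode
\begin{enumerate}
\item $[Z(w,k),Z(w',k')]=0$ unless $k'=k$ and $w'\geq w$, or $k'=k-1$ and $w'\leq w-2$.
\item Let $B,B'$ be finite sums of zigzags $Z(w,\ast)$ of one weight $w$. The cone of any map $B\to B'$ is equivalent to the sum of a summand of $B'$ and a summand of $LB$. Any extension of $B$ by $B'$ is equivalent to a summand of $B\oplus B'$.
\end{enumerate}
\end{lem}
\begin{proof}
The group in (1) is $H_{BC}^{p,q}(L^i\bullet_{p',q'})$ with $i=(w'-k')-(w-k)$. By (B3), it vanishes unless $i\geq0$ and $w=w'-i$, or $i<0$ and $w=w'-i+1$. These are the two cases listed. For $w=w'$ we see that the group is $\C$ for equal zigzags and $0$ otherwise. So in the homotopy category a map $B\to B'$ is the sum of an isomorphism and a zero map. This gives (2), as an extension is the cone of a map $L^{-1}B\to B'$.
\end{proof}

\section{Models}

\subsection{Recollections}
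We need two general facts.

(A1) \cite[\S\S2.2--2.3]{Ste25} Nilpotent cbba's are cofibrant and all cbba's are fibrant. Homotopies are given by maps $M\to\Omega\otimes M'$. Here $\Omega\simeq\C$ is the free cbba on a square with corner in bidegree $(0,0)$, and it has two evaluations $\Omega\to\C$. The functor $QM=M^+/M^+M^+$ preserves weak equivalences of nilpotent cbba's.

Thus $\pi(A):=QM$ is independent of the model $M$ up to weak equivalence, and $\pi_A^k:=H_A^k(\pi(A))$. The generators of a minimal model form the minimal part of $\pi(A)$. This proves the remark after Theorem~\ref{D}.

(A2) Over any commutative $\C$-algebra, a quasi-isomorphism of augmented nilpotent cdga's induces a quasi-isomorphism on indecomposables. Indeed, such cdga's are cofibrant in the model structure of \cite{Hin97}, and taking indecomposables is a left Quillen functor.

\subsection{Minimal models: uniqueness}

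\begin{definition}
A nilpotent cbba $M=\Lambda V$ is \emph{layered} if its well-ordered basis splits as a basis of $V=\bigoplus_{k\geq1}V^{(k)}\subseteq M^+$, where $V^{(k)}$ is real and lies in degrees $k-1,k$, and if each $M^{(k)}:=\Lambda(V^{(1)}\oplus\dots\oplus V^{(k)})$ is closed under $\del$ and $\delbar$.
\end{definition}

\begin{thm}\label{thm:unique}
A layered model $M\to A$ is minimal. Every minimal model of $A$ is isomorphic to it, compatibly with the maps to $A$ up to homotopy.
\end{thm}
\begin{proof}
Let $I=M^{>0}$ and $\pr:M\to T:=M/I$. The algebra $T$ has zero differentials and we identify it with $M^0$. For $v\in V^{(k)}$, the element $\del\delbar v\in M^{(k)}$ has degree at least $k+1$, while the generators of $M^{(k)}$ have degree at most $k$. So
\begin{equation}\label{eqn:Isq}
\del\delbar V\subseteq I^2,
\end{equation}
and $M$ is minimal. We claim that every $\psi:M\to M$ homotopic to the identity is surjective.

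\textbf{Step 1: $\psi$ is the identity on $T$.} Compose a homotopy with $\pr$ to get $G:M\to\Omega\otimes T$. The target is non-negatively graded and weakly equivalent to $T$. So its bi-closed elements of degree $\leq1$ are just those of $1\otimes T$. We show by induction that $G$ maps each generator $v$ of $M^{(1)}$ into $1\otimes T$. The elements $\del v,\delbar v$ have positive degree and are polynomials in earlier generators of $M^{(1)}$. Hence $G$ kills them, so $G(v)$ is bi-closed of degree $\leq 1$, as required. Therefore both evaluations of $G$ agree on $M^0\subseteq M^{(1)}$.

\textbf{Step 2: $\psi$ is bijective on $I/I^2$.} Consider $T\otimes M$ as an algebra over $T$, augmented by $\mu(a\otimes m)=a\pr(m)$. Let $Q_T=\ker\mu/(\ker\mu)^2$. By Step 1, the weak equivalence $1\otimes\psi$ preserves $\mu$. Applying (A2) over $T[t]$ to $(T\otimes M)[t]$, we see that it induces an isomorphism on $h(Q_T)$. By Lemma~\ref{lem:MV} it is a weak equivalence on $Q_T$. But $Q_T$ is minimal by \eqref{eqn:Isq}, so we get an automorphism of $Q_T$. Multiplication identifies $Q_T^{>0}=T\otimes V^{>0}$ with $I/I^2$, and this is compatible with $\psi$ by Step 1.

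Since $I^n$ lies in degrees $\geq n$, the two steps show that $\psi$ is surjective.

Now let $M'\to A$ be minimal. By (A1) there are weak equivalences $f:M\to M'$ and $g:M'\to M$, over $A$ up to homotopy, with $gf$ homotopic to the identity. So $g$ is surjective. Moreover $Qg$ is a weak equivalence of minimal bicomplexes, hence bijective. As both algebras are free, $g$ is bijective on every $(M'^+)^n/(M'^+)^{n+1}$. Since $\bigcap_n(M'^+)^n=0$, it is injective.
\end{proof}

\subsection{Technical preparations}\label{sec:attach}
Let $\varphi:M\to A$ be a map with $M$ nilpotent. Let $B\subseteq M^+$ be a real sub-bicomplex and $W\subseteq\cone(B\to A^+)$ a real minimal sub-bicomplex. The preimage $\widetilde W\subseteq A^+\oplus JB$ of $W$ is an extension of $W$ by $B$. Its projection to $A^+$ extends $\varphi|_B$, and
\begin{equation}\label{eqn:cone}
\cone(\widetilde W\to A^+)\simeq\cone(B\to A^+)/W.
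\end{equation}
We say that $M':=M\otimes_{\Lambda B}\Lambda\widetilde W$, with the induced map $\varphi':M'\to A$, arises by \emph{attaching $W$ along $B$}. A real bigraded section of $\widetilde W\to W$ identifies $M'$ with $M\otimes\Lambda W$. The differentials on the new generators are those of $W$ plus terms in $B$. Adjoining the bi-closed elements of $W$ first, we see that $M'$ is nilpotent.

If no $B$ is mentioned, we take $B=M^+$. Put $C(\varphi):=\cone(M^+\to A^+)$.

\begin{lem}\label{lem:attach}
Attach $W\subseteq C(\varphi)$ and let $G=M'^+/\widetilde W$.
\begin{enumerate}
\item There is a triangle $C(\varphi)/W\to C(\varphi')\to LG$, and the composite $W\to C(\varphi)\to C(\varphi')$ is nullhomotopic.
\item $G$ has an exhaustive increasing filtration whose quotients are summands of bicomplexes $P\otimes W$. Here $P$ is a sum of nonempty tensor products of copies of $M^+$ and $W$.
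\end{enumerate}
\end{lem}
\begin{proof}
The triangle is that of the composite $\widetilde W\subseteq M'^+\to A^+$, combined with \eqref{eqn:cone}. The two maps $\widetilde W\to A^+\oplus JM'^+$, one through $A^+\oplus JM^+$ and one through $M'^+$, agree on $M^+$ and in their $A^+$-components. So $W\to C(\varphi')$ factors through the contractible $JM'^+$. For (2), filter by word length in $W$. The quotients are $M^+\otimes W$ and $M\otimes\Lambda^jW$ for $j\geq2$.
\end{proof}

\begin{prop}\label{prop:post}
Let $\varphi:M\to A$ be a map with $M$ nilpotent. Assume that $M^+$ and $C(\varphi)$ are $1$-flat and $h^{<k_0}(C(\varphi))=0$, where $k_0\geq1$. Then $\varphi$ extends to a model in stages $k=k_0,k_0+1,\dots$. Stage $k$ attaches a sequence $W_{k,1},W_{k,2},\dots$ of minimal bicomplexes in degrees $k-1,k,k+1$, each with $h$ concentrated in degree $k$.
\end{prop}
\begin{proof}
Suppose the hypotheses hold for $k$, and attach the $W\subseteq C(\varphi)$ of Lemma~\ref{lem:trunc}. It is $1$-flat. By Lemmas~\ref{lem:flat} and~\ref{lem:attach}, $G$ is $2$-flat with $h^{\leq k}(G)=0$. Also $h^{\leq k}(C(\varphi)/W)=0$. So $\varphi'$ again satisfies the hypotheses for $k$, and $h^k(C(\varphi))\to h^k(C(\varphi'))$ is zero. After countably many such steps the colimit satisfies the hypotheses for $k+1$. After all stages the cone has $h=0$, and Lemma~\ref{lem:MV} applies.
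\end{proof}

\subsection{Minimal models: existence}

\begin{thm}\label{thm:BC}
If $H_{BC}^{\leq1}(A^+)=0$, then $A$ has a layered model with $V^{(1)}=0$.
\end{thm}
\begin{proof}
Suppose that $\varphi:M\to A$ satisfies
\begin{equation}\label{eqn:stage}
H_{BC}^{\leq1}(M^+)=0,\qquad H_{BC}^{<k}(C(\varphi))=0
\end{equation}
for some $k\geq2$. This holds for $M=\C$ and $k=2$. Attach the $k$-th layer $W$ of a minimal part of $C(\varphi)$. It lies in degrees $k-1,k$, and $H_{BC}^{<k}(W)=0=H_{BC}^{\leq k}(C(\varphi)/W)$.

By Lemma~\ref{lem:BC}, every $P$ in Lemma~\ref{lem:attach} has $H^{\leq 1}_{BC}(P)=0$. Applying Lemma~\ref{lem:BC} once more, we get $H_{BC}^{\leq k}(G)=0=H_{BC}^{<k}(LG)$, since vanishing of $H_{BC}$ in a given degree passes to summands, extensions and filtered colimits. Hence $\varphi'$ satisfies \eqref{eqn:stage} for the same $k$. Moreover $H^k_{BC}(C(\varphi))\to H^k_{BC}(C(\varphi'))$ is zero, because all these classes come from $W$.

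Repeat this countably often, and let $V^{(k)}$ be the sum of the attached bicomplexes. The colimit satisfies \eqref{eqn:stage} for $k+1$. The union over all $k\geq2$ is layered, and its cone has $H_{BC}=0$.
\end{proof}

\begin{thm}\label{thm:ddbar}
Suppose $A^+$ is weakly equivalent to a finite sum of dots of positive degree. Then $A$ has a layered model with $V^{(k)}=\bigoplus_{w\geq k}V_{w,k}$, where $V_{w,k}$ is a finite sum of zigzags $Z(w,k)$ and $V_{1,1}\cong H^1_{dR}(A)$. The differentials on $V_{w,k}$ are those of the zigzags, plus terms in generators of smaller weight.
\end{thm}
\begin{proof}
We construct $M(w)=\Lambda(\bigoplus_{1\leq k\leq j\leq w}V_{j,k})\to A$ by induction on $w$. Give $V_{j,k}$ weight $j$, and let $M(w)_{\leq j}\subseteq M(w)^+$ be the span of the monomials of total weight $\leq j$. We require:
\begin{itemize}
\item[(a)] The differentials on $V_{j,k}$ are those of the zigzags, plus terms in $M(j-1)_{\leq j}$ which involve only spaces $V_{j',k'}$ with $k'\leq k$.
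\item[(b)] The cone of $M(w)_{\leq w}\to A^+$ is equivalent to a finite sum of dots of degree $>w$.
\end{itemize}
We start from $M(0)=\C$. Given $M(w-1)$, put $B=M(w-1)_{\leq w}$ and $B_0=M(w-1)_{\leq w-1}$. These are finite dimensional sub-bicomplexes.

The \emph{type} of a monomial is the list $(a_{j,k})$ of the numbers of its factors from the $V_{j,k}$. The additional terms in (a) lower the sequence $(\sum_ka_{j,k})_j$ in the lexicographic order which starts from the largest $j$. So $B$ has a finite filtration whose quotients are sums of bicomplexes $\bigotimes\Lambda^{a_{j,k}}V_{j,k}$, one for each type. Each of these is a summand of a tensor product, and hence is equivalent to a finite sum of zigzags
\begin{equation}\label{eqn:type}
Z\Big(\sum j\,a_{j,k},\ \sum k\,a_{j,k}\Big).
\end{equation}

\textbf{Step 1: The new generators.} The quotient $B/B_0$ is spanned by monomials of weight $w$ with at least two factors. By Lemma~\ref{lem:weights}(2), it is equivalent to a sum of zigzags $Z(w,k)$ with $2\leq k\leq w$. Consider the triangle
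\[
B/B_0\longrightarrow\cone(B_0\to A^+)\longrightarrow\cone(B\to A^+).
\]
By (b), the middle term is a sum of dots of degree $\geq w$. By Lemma~\ref{lem:weights}(1), the first map has no component into dots of degree $>w$. So by Lemma~\ref{lem:weights}(2), a minimal part of the last term is a finite sum of dots of degree $>w$ and of zigzags $Z(w,k)$ with $1\leq k\leq w$. For $1\leq k\leq w$, let $V_{w,k}$ be its $k$-th layer. We obtain $M(w)$ by attaching $W=\bigoplus_kV_{w,k}$ along $B$. Then $M(w)_{\leq w}=\widetilde W$, and (b) follows from \eqref{eqn:cone}. For $w=1$ we have $B=0$, so $V_{1,1}\cong H^1_{dR}(A)$.

\textbf{Step 2: The choice of section.} Fix $k$, and let $B'\subseteq B$ be the span of the monomials which involve only spaces $V_{j,l}$ with $l\leq k$. By (a) it is a sub-bicomplex. By \eqref{eqn:type}, $B/B'$ is an iterated extension of bicomplexes equivalent to sums of zigzags $Z(w',k')$ with $k'\geq k+1$. The case $k'=k+1$ arises only from monomials with a single factor, and then $w'<w$. In all cases Lemma~\ref{lem:weights}(1) gives
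\[
\Ext^1(Z(w,k),Z(w',k'))=[Z(w,k+1),Z(w',k')]=0.
\]
So $\Ext^1(V_{w,k},B/B')=0$. Hence $\widetilde W\to W$ has a bigraded section over $V_{w,k}$ which commutes with $\del$ and $\delbar$ modulo $B'$. Averaging with its conjugate makes it real. With these sections, (a) holds.

The union $M$ of the $M(w)$ is layered by (a). The cone of $M^+\to A^+$ is the colimit of the cones in (b), so its Bott-Chern cohomology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
In the first case $H_{BC}^{\leq1}(A_X^+)=0$. In the second, $A_X^+$ is a sum of squares and finitely many dots of positive degree \cite{DGMS75}. Apply Theorem~\ref{thm:BC}, resp.~\ref{thm:ddbar}, and then Theorem~\ref{thm:unique}.
\end{proof}

\begin{cor}\label{cor:count}
Let $X$ satisfy the $\del\delbar$-Lemma. The number of zigzags in $V^{(k)}$ equals the number of generators of degree $k$ in the Sullivan minimal model of $(A_X,d)$.
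\end{cor}
\begin{proof}
For degree reasons each $V^{(k)}$ is a sub-bicomplex of $QM$. Filtered by weight, its quotients are sums of zigzags with de Rham cohomology $\C$ in degree $k$. So the first number is $\dim H^k_{dR}(QM)$. This equals the second by (A2).
\end{proof}

\subsection{Connected models}

\begin{proof}[Proof of Theorem~\ref{C}]
\textbf{Necessity.} Let $M=\Lambda V\to A_X$ be a connected model, written as a continuous well-ordered union of real Hirsch extensions $M_\alpha$. Then $M^1=V^1$ and $M^2=V^2\oplus\Lambda^2V^1$. Let $\fm$ be the kernel of the linear part $d_0:V^1\to V^2$, and $\fm_\alpha=\fm\cap M_\alpha$. For $v\in\fm$, the $V^1\otimes V^2$-component of $d(dv)=0$ shows that $dv\in\Lambda^2\fm$. Hence $d\fm_{\alpha+1}\subseteq\Lambda^2\fm_\alpha$.

Give $\Lambda\fm\subseteq M$ the induced filtration $F$. Every element of $M^1$ with differential in $\Lambda^2\fm$ lies in $\fm$. So $H^j(F^p\Lambda\fm)\to H^j(F^pM)\cong H^j(F^pA_X)$ is bijective for $j=1$ and injective for $j=2$.

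Next we show $\fm\subseteq F^0M$. Since $F^0A_X=A_X$, the complex $M/F^0M$ is acyclic. If $\fm_\alpha\subseteq F^0M$ and $v\in\fm_{\alpha+1}$, then $v$ is closed in $M/F^0M$, hence exact. As $M^0=\C$, it is zero there. The claim follows by induction.

By conjugation, $\fm\subseteq M^{1,0}\oplus M^{0,1}$. Thus $F^2\fm=0$, and $F$ is the filtration by powers of the ideal generated by $\fp:=\fm\cap M^{1,0}$. The space $\fm_{\alpha+1}/\fm_\alpha$ embeds into the bigraded space $M^1_{\alpha+1}/M^1_\alpha$. So the images of $\fp\cap\fm_{\alpha+1}$ and of its conjugate in this space are independent. Lift a basis of the first image to $\fp$, add the conjugates, and complete by real elements. This exhibits $\Lambda\fm\to A_X$ as adapted.

\textbf{Sufficiency.} Let $\rho:\Lambda\fm\to A_X$ be adapted. Following the construction of $\Lambda\fm$, we build a connected nilpotent first quadrant cbba $M$. With it we build a real $F$-filtered quasi-isomorphism $\iota:\Lambda\fm\to M$ and a map $\varphi:M\to A_X$ with $\varphi\iota=\rho$. At limit steps we take unions.

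For a pair $e,\bar e$, the closed element $\iota(de)\in F^1M$ has components of types $(2,0)$ and $(1,1)$ only. Adjoin a generator $e$ of bidegree $(1,0)$ with this differential, and its conjugate. Put $\iota(e)=e$ and $\varphi(e)=\rho(e)$. By the five lemma, $\iota$ remains a filtered quasi-isomorphism.

For a real generator $\theta$, write $\iota(d\theta)=\eta+\bar\eta$, where $\eta=\iota(d\theta)^{2,0}+\frac12\iota(d\theta)^{1,1}$. Then $i\,d\eta$ is real, with components of types $(2,1)$ and $(1,2)$ only. Adjoin a real generator $y$ of bidegree $(1,1)$, and then $\xi$ of bidegree $(1,0)$ and its conjugate, with
\[
dy=i\,d\eta,\qquad d\xi=\eta+iy.
\]
Put $\iota(\theta)=\xi+\bar\xi$ and $\varphi(\xi)=\rho(\theta)^{1,0}$, and define $\varphi(y)$ by $i\varphi(y)=d\varphi(\xi)-\varphi(\eta)$. Since $d\rho(\theta)=\varphi(\eta+\bar\eta)$, the form $\varphi(y)$ is real of type $(1,1)$. So $\varphi$ is a map of real cbba's. As a filtered cdga, the new algebra is $(M\otimes\Lambda\theta)\otimes\Lambda(\xi,d\xi)$ with $\theta\in F^0$ and $\xi,d\xi\in F^1$, as one checks on the associated graded. The last factor is filtered quasi-isomorphic to $\C$. So again $\iota$ remains a filtered quasi-isomorphism.

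In the end, $\varphi$ is bijective on $H^{\leq1}(F^p)$ and injective on $H^2(F^p)$ for all $p$. (The cases $p<0$ reduce to $p=0$, and the cases $p>2$ are trivial.) So $h^{\leq1}(C(\varphi))=0$. Proposition~\ref{prop:post} with $k_0=2$ extends $\varphi$ to a connected model.

\textbf{The $\del\delbar$-case.} The model of Theorem~\ref{thm:ddbar} is connected exactly if $V^{(1)}=V_{1,1}$, because $Z(w,1)$ has elements of degree zero for $w\geq2$. By Corollary~\ref{cor:count}, this says that the Sullivan minimal model has only $b_1$ generators of degree one. That is equivalent to the injectivity of $\Lambda^2H^1_{dR}\to H^2_{dR}$.
\end{proof}

\begin{cor}\label{cor:conn}
If $H^1_{BC}(X)\to H^1_{dR}(X)$ is onto and $\Lambda^2H^1_{dR}(X)\to H^2_{dR}(X)$ is injective, then $X$ has a connected model.
\end{cor}
\begin{proof}
The map $\Lambda H^1_{BC}(X)\to A_X$ is an adapted $1$-minimal model.
\end{proof}

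\subsection{Models of finite type}
We begin with two facts on ordinary Sullivan algebras.

\begin{lem}\label{lem:sullivan}
Let $\Lambda Y$ be a minimal Sullivan algebra whose cohomology $H$ is finite dimensional.
\begin{enumerate}
\item If $Y$ is of finite type and $Y^1\neq0$, then $\chi(H)=0$.
\item If $\Lambda Y$ is formal, then $Y$ is of finite type if and only if $H$ is free over $E:=\Lambda H^1$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume $Y$ has finite type and let $\Phi=\Lambda Y/(Y^1)$. Let $\Lambda Y^1\otimes\Lambda U$ be the acyclic closure of $\Lambda Y^1$, where $U$ lies in degree zero \cite[Ch.~3]{FHT15}. Then $\Phi\simeq\Lambda Y\otimes\Lambda U$. The latter has an exhaustive increasing filtration whose quotients are sums of unshifted copies of $\Lambda Y$. So $H(\Phi)$ vanishes above the top degree of $H$, and is therefore finite dimensional. Filtering by powers of the ideal $(Y^1)$ gives a finite spectral sequence
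\[
E_1^{i,j}=\Lambda^iY^1\otimes H^j(\Phi)\Longrightarrow H^{i+j}.
\]
This proves (1).

Now let $\Lambda Y$ also be formal. By \cite[\S3]{HS79} it has a weight grading, preserved by $d$, with the following properties: elements of degree $k$ have weight $\geq k$, the weight one part of $Y^1$ is $H^1$, and $H^k$ has weight $k$. Let $r=\dim Y^1$, let $s\geq r$ be the weight of $\Lambda^rY^1$, and let $m$ be the top degree of $H(\Phi)$. The part of largest weight in $E_1^{r,m}$ supports no differential. It is not hit by $d_1$, since $\Lambda^{r-1}Y^1$ has weights $<s$. It is not hit by a higher differential either, by the choice of $m$. So $H^{r+m}$ has a class of weight $\geq s+m$. This forces $s=r$, i.e.\ $Y^1=H^1$. Consequently $\Tor^E(H,\C)=H(\Phi)$ is finite dimensional, so $H$ has finite projective dimension over $E$. As $E$ is local and self-injective, $H$ is free.

Conversely, let $H$ be free over $E$, and choose a relative minimal model $E\otimes\Lambda Y'\to H$ \cite[\S14]{FHT01}. Then $\Lambda Y'$ is a minimal model of $H\otimes_E\C$, which is finite dimensional and simply connected. So $Y'$ has finite type, and hence so has $Y$.
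\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
(1) Necessity is clear. Conversely, if all $\pi^k_A(X)$ are finite dimensional, the minimal part of $\pi(A_X)$ is degree-wise finite dimensional. So each $h^k(\pi(A_X))$ is finitely generated. Apply Proposition~\ref{prop:post} to $\C\to A_X$ with $k_0=1$. During stage $k$ we have $h^{>k}(QM)=0$. So attaching $W_{k,i}$ enlarges $h^k(QM)$ by a quotient $h^k(W_{k,i})$, and later stages leave $h^k(QM)$ unchanged. As $R$ is noetherian, the modules $h^k(W_{k,i})$ are finitely generated and vanish for $i\gg0$. By Lemma~\ref{lem:MV} and minimality, the $W_{k,i}$ are finite dimensional and vanish for $i\gg0$. So the model has finite type.

(2) If $H^1_\delbar(X)=0$, then $A_X^+$ is $2$-flat, by the spectral sequences of the bounded complexes $F^pA_X^+$. Run Proposition~\ref{prop:post} from $\C$ with $k_0=2$. We claim that each stage ends after one step, which attaches a finite dimensional $2$-flat $W$. Assume this for the stages before $k$. Then $M^+$ is $2$-flat and degree-wise finite dimensional. As the $H^j(F^pA_X)$ are finite dimensional, $h(C(\varphi))$ is finitely generated in each degree. So $W$ is finite dimensional by Lemma~\ref{lem:MV}. It is $2$-flat, automatically if $k\geq3$ and by the assumption on $A_X^+$ if $k=2$. Lemma~\ref{lem:flat} now gives $h^{\leq k+1}(G)=0$. Hence $h^{\leq k}(C(\varphi'))=0$, which proves the claim.

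Conversely, suppose $X$ has a model of finite type. By (A2), the Sullivan minimal model of $(A_X,\delbar)$, graded by total degree, has finite type. Its cohomology has Euler characteristic $\chi(X)$. If $\chi(X)\neq 0$, Lemma~\ref{lem:sullivan}(1) gives $H^1_\delbar(X)=0$.

(3) By Corollary~\ref{cor:count}, the minimal model has finite type if and only if the Sullivan minimal model of $X$ has. The latter is formal \cite{DGMS75}, so Lemma~\ref{lem:sullivan}(2) applies.
\end{proof}

\section{Examples and applications}

\subsection{Elementary examples}
The first case of Theorem~\ref{A} applies to Hopf and Calabi--Eckmann manifolds, to all surfaces of class VII, and to compact quotients of complex semisimple Lie groups by lattices. Finiteness can fail there even in the simply connected case. The blow-up of a Calabi--Eckmann threefold in a point has $\chi=2$ and $h^{0,1}=1$. So its minimal model is connected but not of finite type.

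K\"ahler manifolds fall into three classes, and all three occur. For a projective bundle over a torus, the minimal model is connected and of finite type. For the blow-up in a point of a torus of dimension at least two, it is connected but not of finite type. A curve of genus at least two has no connected model \cite[\S3.4]{Ste25}. It nevertheless has a unique minimal model, with generators in degree zero.

\subsection{A manifold without minimal model}
We start from a nilmanifold with non-nilpotent complex structure, cf.\ \cite{UV14}, \cite[\S3.3]{Ste25}. Let $\fg$ be the nilpotent Lie algebra with complex structure given by $(1,0)$-forms $x,u,v$ with
\[
dx=0,\qquad du=x(v+\bar v),\qquad dv=i(x\bar u+\bar xu).
\]
It has the involution $\sigma(x,u,v)=(x,-u,-v)$. The real and imaginary parts of $x,u,v$ define a rational structure for which the complex structure and $\sigma$ are rational. Choose a $\sigma$-invariant lattice for it and let $N$ be the resulting nilmanifold. By \cite{CF01}, invariant forms compute the Dolbeault cohomology of $N$. So their inclusion is a weak equivalence \cite[Thm.~C]{Ste25}.

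Let $\Sigma$ be a K3 surface with a fixed point free holomorphic involution, and put $X=(N\times\Sigma)/(\Z/2)$ for the diagonal action. By the K\"unneth formula,
\[
B:=(\Lambda\fg_\C^\vee\otimes A_\Sigma)^{\Z/2}\longrightarrow A_X
\]
is a weak equivalence.

\begin{proof}[Proof of Theorem~\ref{B}]
The space $H^1_{dR}(X)$ has basis $x,\bar x$, and $x\bar x$ is not exact. So $b_1(X)=2$, and $X$ has a connected model by Corollary~\ref{cor:conn}.

Suppose there is a minimal model $M=\Lambda V$. It is then connected, and by (A1) it lifts to a weak equivalence $\varphi:M\to B$. This identifies the bi-closed elements of $M^1$ with $\langle x,\bar x\rangle$. So $\varphi$ is a map of algebras over $E=\Lambda(x,\bar x)$, and both sides are free $E$-modules. Put $U=\langle u,v,\bar u,\bar v\rangle$ and
\[
\overline M=M/(x,\bar x),\qquad\overline B=B/(x,\bar x)=(\Lambda U\otimes A_\Sigma)^{\Z/2},
\]
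where $\Lambda U$ has zero differentials.

\textbf{Step 1: $\overline M\to\overline B$ is a weak equivalence.} The $E[t]$-module $M[t]$ is semifree, since $M$ is nilpotent over $E$. On $\Lambda^jU[t]$, the differential of $\Lambda\fg_\C^\vee[t]$ has the form $xD_1+\bar xD_2$. After inverting $t$, multiplication by $t^p$ in bidegree $(p,q)$ conjugates $d$ into $\delbar+t\del$. As $\fg$ is nilpotent, $D_1$ and $D_2$ are therefore jointly nilpotent. Their iterated common kernels are saturated $R$-submodules. They give a finite filtration of $B[t]$ with quotients $E[t]\otimes_RK$, where $K$ is a complex of free $R$-modules.

So both $M[t]$ and $B[t]$ are homotopically flat over $E[t]$. Base change along $E[t]\to R$ shows that $\overline M\to\overline B$ is an isomorphism on $h$. Now apply Lemma~\ref{lem:MV}.

The bicomplex $\overline B$ is equivalent to a sum of dots, with $\C$ in degree zero and nothing in degree one. Since $\overline M$ is a minimal model of $\overline B$, \cite[\S2.6]{Ste25} gives $\overline M{}^1=0$. Thus $M^1=\langle x,\bar x\rangle$. Moreover $H^2_{BC}(\overline M)=H^2_A(\overline M)$ is a subspace of $\overline M{}^2=V^2$.

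\textbf{Step 2: Two operators.} For a bi-closed $z$ in $\overline M$ or $\overline B$, choose a lift $\tilde z$ and write
\[
\del\tilde z\equiv x\,\alpha(z)\pmod{\bar x},\qquad\delbar\tilde z\equiv\bar x\,\beta(z)\pmod{x}.
\]
This defines elements $\alpha(z),\beta(z)$ of the quotient, with $\del\alpha(z)=0=\delbar\beta(z)$. Another lift changes them by elements in the image of $\del$, resp.\ $\delbar$. A $\del\delbar$-exact $z$ has a lift for which both vanish. So we get natural maps $\alpha,\beta:H^2_{BC}\to H^2_A$. We regard them as endomorphisms of $H^2_{BC}(\overline M)\cong H^2_{BC}(\overline B)$.

In $M$, the differential of a generator involves only earlier generators. So $\alpha$ and $\beta$ strictly lower the well-ordered filtration of $V^2$. In particular, $\beta\alpha-\alpha\beta$ has no nonzero eigenvalue. In $B$, on the other hand, the structure equations give
\begin{align*}
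\alpha(u\bar u)&=v\bar u,&\beta(v\bar u)&=v\bar v+iu\bar u,\\
\beta(u\bar u)&=u\bar v,&\alpha(u\bar v)&=v\bar v-iu\bar u.
\end{align*}
Hence $(\beta\alpha-\alpha\beta)(u\bar u)=2i\,u\bar u$. Since $[u\bar u]\neq0$ in $H^2_{BC}(\overline B)$, this is a contradiction.
\end{proof}

\subsection{A question on finiteness}
By Theorems~\ref{C} and~\ref{D}, a $\del\delbar$-manifold with a model of finite type has a connected one. We do not know whether this is special to the $\del\delbar$-case.

\begin{que}
Does every compact complex manifold with a model of finite type have a connected model?
\end{que}

\end{document}
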